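# Fourier–Mukai partners and groups of autoequivalences of irregular varieties.

Claude

*Autonomous unpublished manuscript*

## Introduction.

Derived equivalences are understood in every dimension for two classes of smooth projective varieties. If $\omega_X$ or $\omega_X^{-1}$ is ample, then every equivalence is built from isomorphisms, line bundles and shifts, by the theorems of Bondal and Orlov [BO]. If $X$ is abelian, then equivalences come from semihomogeneous sheaves, by the work of Mukai, Polishchuk and Orlov [Mu], [Po1], [Or2]. Bondal and Orlov ask for the Fourier–Mukai partners and the autoequivalences of varieties outside the first class.

How far do these two sources of equivalences account for all the others? We show that they do for a class of varieties, which we call *tame*, defined without any positivity condition on $\omega_X$ (Definition 1.3). It contains:

- every variety whose Albanese map contracts no curve of canonical degree zero, in particular every Fano fibration over a variety finite over an abelian variety;
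- every variety of maximal Albanese dimension without rational curves;
- every free quotient of an abelian variety whose fundamental group is locally indicable, in particular those with cyclic holonomy and the irregular ones of dimension three.

A tame variety is a free quotient $X=(A\times W)/\Gamma$ with $A$ abelian. In chapter 2 we prove that **every Fourier–Mukai partner of $X$ is $(B\times W)/\Gamma$, with the same $W$ and $\Gamma$ and with $B$ a partner of $A$. Every equivalence is induced by an equivalence between $B$ and $A$ and a line bundle on $B\times W$.** Nothing is assumed about the partner. It follows that $X$ has finitely many partners and that they all have the same rational Chow motive. Thus the conjectures of Kawamata [Ka] and Orlov [Or3] hold for $X$. In chapter 3 we prove that the group of autoequivalences is, up to finite groups, an extension of an explicit arithmetic group by standard autoequivalences.

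The difficulty is that finite étale covers of derived equivalent varieties need not correspond [Sc]. Moreover, the group $A\times\hat A$ acts only on the derived category of the cover. The idea is to let it act on the partner by functors that are not invertible. We show that these functors take points to sheaves of finite length. This produces an abelian category on $A\times W$, whose simple objects turn out to be the points of $B\times W$.

Several cases were known. For bielliptic surfaces the partners were found by Bridgeland and Maciocia [BM], and the autoequivalences by Potter [Pot] and Tochitani [To]. Uehara [Ue] found the partners of elliptic ruled surfaces. Zuo [Zu] answered both questions for moduli spaces of stable bundles on a curve. These are quotients $(A\times W)/\Gamma$ with $W$ Fano and $\Gamma$ acting on $A$ by translations, and his results there are more explicit than ours. For varieties with finite Albanese map, Yoshida [Yo] passes through cyclic covers to a product and gives a normal form for the autoequivalences of that product.

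The use of Rouquier's isomorphism to restrict supports of kernels goes back to [PS]; see also [LO], [CLP]. The openness argument in Proposition 2.2 is modelled on Polishchuk's proof that connected groups preserve stability conditions [Po2].

Our results do not cover varieties that admit flops, or regular varieties with trivial canonical sheaf. The flop conjecture and the derived invariance of Hodge numbers in general are not settled here.

## 1 Preliminaries.

Varieties are smooth, connected and projective over $\mathbf C$. We write $D(X)$ for the bounded derived category of coherent sheaves, and $\mathrm{Hom}^*$ for the sum of all $\mathrm{Hom}^i$. All functors are derived. Equivalences are exact and $\mathbf C$-linear, so they have unique Fourier–Mukai kernels [Or1].

An equivalence is *standard* if it is a composite of an isomorphism, a twist by a line bundle and a shift. An equivalence that takes every skyscraper sheaf to an object with finite support is standard [Hu, 4.5, 5.23, 6.14].

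Let $A_X$ be the largest abelian subvariety of $\mathrm{Aut}^0X$. The homomorphism $A_X\to\mathrm{Alb}\,X$ has finite kernel, by the Nishi–Matsumura theorem (see [PS]). The abelian variety
$$G_X=A_X\times \mathrm{Pic}^0X$$
acts on $D(X)$ by $(\varphi,M)E=M\otimes\varphi_*E$. An equivalence $\Phi:D(X)\to D(Y)$ induces an isomorphism of the algebraic groups $\mathrm{Aut}^0\times\mathrm{Pic}^0$ [Ro, Théorème 4.18]. It restricts to an isomorphism $\Phi_*:G_X\to G_Y$ with $\Phi\circ g\cong\Phi_*(g)\circ\Phi$.

An element of $H_1(G_X,\mathbf Q)$ is a pair $(c,\alpha)$ with $c\in H_1(A_X,\mathbf Q)$ and $\alpha\in H^1(X,\mathbf Q)$. Define a quadratic form by $q(c,\alpha)=\langle\alpha,c\rangle$, where $c$ is sent to $H_1(X,\mathbf Q)$ by an orbit map. For abelian varieties the following argument is in [GLO].

**Proposition 1.1** *The isomorphism $\Phi_*$ preserves $q$.*

**Proof.** The kernels of the functors $g$ form a family over $G_X$. This family induces a map $H^*(X)\to H^*(G_X)\otimes H^*(X)$. Pairing with $(c,\alpha)$ gives an operator $e(c,\alpha)$ on $H^*(X)$. Up to universal signs, it is the sum of cup product with $\alpha$ and the odd derivation of square zero defined by the action of $c$. Hence $e(c,\alpha)^2=\pm q(c,\alpha)$, with a universal sign.

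The families of kernels of $\Phi\circ g$ and of $\Phi_*(g)\circ\Phi$ have isomorphic members. These members have only scalar endomorphisms and no negative self-extensions. So the two families differ by a line bundle on $G_X$, which does not affect the component in $H^1(G_X)$. Thus the cohomological transform of $\Phi$ intertwines the operators $e$, and the claim follows. ∎

Suppose that $A$ is abelian and $A_W=0$. Then
$$G_{A\times W}=A\times\hat A\times R,\qquad R=\mathrm{Pic}^0W,$$
and $H_1(R)$ is the radical of $q$. So every autoequivalence of $D(A\times W)$ preserves $R$. On the quotient it induces an element of the group $U$ of automorphisms of $A\times\hat A$ preserving $q$. An abelian subvariety $L\subset A\times\hat A$ is *Lagrangian* if $\dim L=\dim A$ and $q$ vanishes on $H_1(L)$.

**Lemma 1.2** *Let $E\in D(X)$.*

*i) If $E\otimes\omega_X^m\cong E$ for some $m\neq0$, then every curve in $\mathrm{Supp}\,E$ has canonical degree zero.*

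*ii) Let $f:X\to T$ be a morphism to an abelian variety. Then $E$ is invariant under $f^*\mathrm{Pic}^0T$ if and only if $f(\mathrm{Supp}\,E)$ is finite.*

**Proof.** Suppose that $E\otimes M\cong E$, and let $C$ be an irreducible curve in the support of a cohomology sheaf of $E$. Pull this sheaf back to the normalization of $C$, divide by torsion and take determinants. This shows that $M$ is torsion on the normalization, which gives i) and one direction of ii).

Conversely, every line bundle on $T$ is trivial near a given finite set. If $f(\mathrm{Supp}\,E)$ is finite, its pull-back is therefore trivial near $\mathrm{Supp}\,E$. ∎

**Definition 1.3** *A* Picard tower *over $X$ is a composite $X_k\to\dots\to X_0=X$, $k\ge0$, in which $X_{i+1}\to X_i$ is the connected cyclic étale cover defined by a torsion point of $\mathrm{Pic}^0X_i$. A* null curve *is an irreducible curve of canonical degree zero that is contracted by the Albanese map. The variety $X$ is* tame *if it has a Picard tower such that $X_k$ contains no null curves.*

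The irregularity can grow along a tower, so the composite need not be an abelian cover. A component of the pull-back of a Picard tower is again a Picard tower. In particular, the Galois closure of a Picard tower is one. The absence of null curves passes to finite étale covers.

**Proposition 1.4** *Let $\pi:X'\to X$ be a Picard tower. The pairs $(\Theta,\Theta')\in\mathrm{Aut}\,D(X)\times\mathrm{Aut}\,D(X')$ with $\Theta\pi_*\cong\pi_*\Theta'$ form a group whose image in $\mathrm{Aut}\,D(X)$ has finite index.*

**Proof.** Consider one step, defined by a torsion point $M\in\mathrm{Pic}^0X$. The orbit of $M$ in $G_X$ is finite, so its stabilizer in $\mathrm{Aut}\,D(X)$ has finite index. Every element of the stabilizer lifts to an autoequivalence of the cyclic cover [LP, Theorem 10]. Now use induction on the number of steps. ∎

**Proposition 1.5** *Every Picard tower over $X$ is dominated by a Galois Picard tower $A\times W\to X$, where $A$ is abelian, $A_W=0$, and the Galois group acts diagonally.*

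**Proof.** If $Z'\to Z$ is finite étale, the action of $A_Z$ lifts to $Z'$ after an isogeny. Hence $\dim A_Z\le\dim A_{Z'}\le\dim Z$. Among the towers dominating the given one, choose $Z$ with $\dim A_Z$ maximal. We may assume that $Z$ is Galois over $X$. Put $A=A_Z$.

Choose an abelian subvariety $A_2\subset\mathrm{Alb}\,Z$ that is invariant under the linear action of the Galois group and is complementary, up to isogeny, to the image of $A$. Let $Z'$ be the pull-back to $Z$ of the isogeny $A\times A_2\to\mathrm{Alb}\,Z$. It is a Picard tower over $X$. It is Galois because the lattice $H_1(A)\oplus H_1(A_2)$ is invariant.

The group $A$ acts on $Z'$, and the projection $Z'\to A$ is equivariant. So $Z'=A\times W$, and $A_W=0$ by maximality. A deck transformation normalizes $A=A_{Z'}$, so it acts on $W=Z'/A$. It also covers an affine automorphism of $A\times A_2$ with block diagonal linear part, so it acts on $A$. ∎

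Thus a tame variety has a *tower presentation* $X=(A\times W)/\Gamma$ as in the proposition, in which $W$ has no null curves. The elements of $\Gamma$ that act trivially on $W$ and by translations on $A$ form a normal subgroup. Dividing $A$ and $\Gamma$ by it gives a *reduced presentation*, in which only the identity acts in this way.

A group is *locally indicable* if each nontrivial finitely generated subgroup maps onto $\mathbf Z$.

**Proposition 1.6** *The variety $X$ is tame in each of the following cases:*

*i) $\omega_X$ or $\omega_X^{-1}$ is ample on every fibre of the Albanese map;*

*ii) $X$ has maximal Albanese dimension and contains no rational curves;*

*iii) $X$ is a free quotient of an abelian variety and $\pi_1(X)$ is locally indicable. In this case $W$ is a point.*

**Proof.** In case i) there are no null curves.

In case ii), the pull-back of a sufficiently ample divisor from $\mathrm{Alb}\,X$ is linearly equivalent to $H+D$, with $H$ ample and $D$ effective. A null curve $C$ would satisfy $(K_X+\varepsilon D)\cdot C<0$ for $\varepsilon>0$. For small $\varepsilon$, the cone theorem for the klt pair $(X,\varepsilon D)$ would then give a rational curve [KM, Theorem 3.7].

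In case iii), apply Proposition 1.5. The factor $W$ is again a free quotient of an abelian variety. For such a quotient $\dim A_W=h^{1,0}(W)$, since vector fields and one-forms are the invariants in two dual representations of a finite group. Hence $b_1(W)=0$. As $\pi_1(W)$ is a subgroup of $\pi_1(X)$, it is trivial, and $W$ is a point. ∎

The condition in iii) holds if the holonomy is cyclic, because a nontrivial torsion-free extension of a finite cyclic group by a lattice has positive first Betti number. It also holds for irregular threefolds. There the Albanese map is a fibre bundle whose fibre is an abelian variety or a bielliptic surface, so $\pi_1(X)$ is an iterated extension of copies of $\mathbf Z$.

Finally, let $\Gamma$ act freely on $Y'$ and $X'$. Let $K$ be the kernel of an equivalence $D(Y')\to D(X')$, linearized for the diagonal action. Then $\bigoplus_\gamma(1\times\gamma)_*K$ descends to $(Y'/\Gamma)\times(X'/\Gamma)$. It defines an equivalence that commutes with pull-back, and hence with push-forward [Pl, Lemma 5]. We call this equivalence *induced* by $K$.

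## 2 Reconstruction of the partners of a tame variety.

We begin with a statement that holds for all varieties.

**Definition 2.1** *A Fourier–Mukai functor $T:D(Y)\to D(Y)$ is* finite *if $T(\mathcal O_y)$ is a sheaf of finite length for every closed point $y$.*

A finite functor preserves sheaves of finite length. So composites, direct sums and direct summands of finite functors are finite. In a family of objects of $D(Y)$, having finite support and being a sheaf are open conditions. Since $Y$ is proper, finiteness is an open condition in a family of kernels.

**Proposition 2.2** *Let $\Phi:D(X)\to D(Y)$ be an equivalence, and let $\pi:X'\to X$ be an étale cover dominated by a Picard tower. Then*
$$T_g=\Phi\,\pi_*\,g\,\pi^*\,\Phi^{-1}$$
*is finite for every $g\in G_{X'}$.*

**Proof.** Suppose first that $T_1$ is finite. Then the set $S$ of those $g$ for which $T_g$ is finite is open and dense in $G_{X'}$. The identity functor is a direct summand of $\pi^*\pi_*$, because the diagonal is a connected component of $X'\times_XX'$. Hence $T_{gh}$ is a direct summand of $T_gT_h$, and $S\cdot S\subset S$. But $S\cdot S=G_{X'}$ for any dense open subset $S$. So all $T_g$ are finite.

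Now let $X''\to X'$ be the cyclic cover defined by a torsion point $M\in\mathrm{Pic}^0X'$. The functor $T_1$ for $X''$ is the direct sum of the functors $T_{M^i}$ for $X'$, so it is finite. The proposition follows for Picard towers by induction. If $X'$ is dominated by a tower, its functor $T_1$ is a direct summand of the one for the tower, and the first paragraph applies again. ∎

For the rest of the chapter, $X$ is tame of dimension $n$, with a reduced presentation
$$\pi:X'=A\times W\to X=X'/\Gamma,\qquad a=\dim A.$$
We fix an equivalence $\Phi:D(X)\to D(Y)$, where $Y$ is arbitrary. Put
$$F=\Phi\pi_*,\qquad P=\pi^*\Phi^{-1},\qquad P_y=P(\mathcal O_y),\qquad |E|=\mathrm{Supp}\,F(E).$$
The functor $P$ is left adjoint to $F$, and $PF=\bigoplus_\gamma\gamma_*$. Thus $F$ is faithful, and
$$\mathrm{Hom}^*(FE,FE')=\bigoplus_{\gamma\in\Gamma}\mathrm{Hom}^*(\gamma_*E,E').\tag{1}$$
In particular, $|E|$ meets $|E'|$ whenever $\mathrm{Hom}^*(E,E')\ne0$.

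Let $\mathcal D_0\subset D(X')$ consist of the objects $E$ with $|E|$ finite. Let $\mathcal H\subset\mathcal D_0$ consist of those for which $FE$ is a sheaf.

**Proposition 2.3** *i) $\mathcal H$ is the heart of a bounded t-structure on $\mathcal D_0$. Its objects have finite length, and it contains every $P_y$.*

*ii) $\mathcal H$ and $\mathcal D_0$ are preserved by $G_{X'}$, by $\Gamma$ and by tensoring with $\omega_{X'}$.*

*iii) A simple object $E$ of $\mathcal H$ with $y\in|E|$ is a quotient of $P_y$. For a given $y$ there are finitely many such objects.*

*iv) Let $E$ be simple and let $M\subset G_{X'}$ be an abelian subvariety. If $|gE|$ meets a fixed finite set for all $g\in M$, then $M$ fixes $E$.*

**Proof.** i) Pull back the two halves of the standard t-structure by $F$. They are orthogonal because $F$ is faithful. Since $FP=T_1$ is finite, $P$ takes sheaves of finite length into $\mathcal H$. So for $E\in\mathcal D_0$, applying $P$ to a truncation triangle of $FE$ gives a truncation triangle of $PFE$.

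The object $E$ is a direct summand of $PFE$. The corresponding idempotent lifts uniquely to the truncation $\tau_{\le0}PFE$. Splitting it gives a truncation triangle of $E$. Lengths in $\mathcal H$ are finite because $F$ is exact and faithful on $\mathcal H$.

ii) The object $F(gE)$ is a direct summand of $T_g(FE)$, so Proposition 2.2 applies. Also $F\gamma_*=F$. Finally, $F(E\otimes\omega_{X'})\cong FE\otimes\omega_Y$, since $\Phi$ commutes with Serre functors and $\dim Y=n$.

iii) We have $\mathrm{Hom}(P_y,E)=\mathrm{Hom}(\mathcal O_y,FE)\neq0$, and $P_y$ has finite length.

iv) By iii), the $M$-orbit of $E$ is finite. A divisible group has no proper subgroup of finite index. ∎

We now determine the simple objects of $\mathcal H$, starting with their supports.

**Proposition 2.4** *Every simple object $E$ of $\mathcal H$ is supported on $A\times\{w\}$ for some $w\in W$.*

**Proof.** Consider the maps $f:X'\to\mathrm{Alb}\,W$ and $\bar f:X\to(\mathrm{Alb}\,W)/\Gamma$. We first show that $Z=f(\mathrm{Supp}\,E)$ is finite.

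Let $\tilde\pi:\tilde A\times W\to X$ be the tower presentation from which $\pi$ was obtained. Choose a very ample line bundle $H$ on $Y$, and put $\Theta=\Phi^{-1}\circ(H\otimes-)\circ\Phi$. By Proposition 1.4, after replacing $H$ with a power we may assume that $\Theta$ lifts to an autoequivalence $\tilde\Theta$ of $D(\tilde A\times W)$.

The functor $\tilde\Theta$ preserves $R$. By Lemma 1.2, it preserves the class of objects whose support has finite image in $\mathrm{Alb}\,W$. For $N\in D(X)$, the object $\Theta N$ is a direct summand of $\tilde\pi_*\tilde\Theta\tilde\pi^*N$. Hence $\Theta$ preserves the class of objects whose support has finite image under $\bar f$.

For $z\in Z$ put $E_z=E\otimes f^*\mathcal O_z$. The complex $f_*\mathcal Hom(E,E)$ has a nonzero stalk at $z$, given by the identity of $E$. Its derived fibre at $z$ is therefore nonzero, that is, $\mathrm{Hom}^*(E,E_z)\ne0$. So $|E_z|$ meets the finite set $|E|$.

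Suppose that $Z$ is infinite. Then the sets $|E_z|$ have a common point for all $z$ in some infinite subset $Z'$. Fix $z_0\in Z'$. For each $z\in Z'$ the complex $\mathcal Hom(FE_z,FE_{z_0})$ is nonzero. One of its twists by $H^m$, $0\le m\le n$, has nonzero cohomology, as one sees from a finite projection to $\mathbf P^n$. Thus
$$\mathrm{Hom}^*\Big(\pi_*E_z,\ \bigoplus_{m=0}^n\Theta^m\pi_*E_{z_0}\Big)\neq0\qquad\text{for all }z\in Z'.$$
The support of the second argument has finite image under $\bar f$. The support of the first maps to the class of $z$. This is a contradiction, so $Z$ is finite.

Tensoring with $\omega_{X'}$ permutes the finitely many simple objects $E'$ with $|E'|=|E|$. So some power of $\omega_{X'}$ fixes $E$. By Lemma 1.2, a curve in $\mathrm{Supp}\,E$ projects either to a point of $W$ or to a null curve, and $W$ has no null curves. Hence the image of $\mathrm{Supp}\,E$ in $W$ is finite. It is one point because $E$ is indecomposable. ∎

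We say that $E$ *lies over* $w$. Proposition A.1 of the Appendix attaches to a Lagrangian $L\subset A\times\hat A$ fixing a nonzero object an abelian variety $B_L$ and a collection of sheaves $Q_b$ on $A$, $b\in B_L$. Put $Q_{b,w}=Q_b\boxtimes\mathcal O_w$.

**Proposition 2.5** *After composing $\Phi$ with a shift, there is a $\Gamma$-invariant Lagrangian $L$ such that the simple objects of $\mathcal H$ are exactly the sheaves $Q_{b,w}$, $(b,w)\in B_L\times W$.*

**Proof.** Step 1. Let $\Sigma\subset Y\times W$ be the image of the support of the kernel of $P$. Simple objects over different points are orthogonal. So the fibre $\Sigma_y$ is the finite set of points over which the composition factors of $P_y$ lie, and $\dim\Sigma\le n$. The set $\Sigma_y$ is a single $\Gamma$-orbit, because $\Phi^{-1}\mathcal O_y$ has connected support. The projection $\Sigma\to W$ is surjective, because $F(\mathcal O_x)\neq0$ for all $x\in X'$. In particular, there is a simple object over every point of $W$.

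Step 2. Choose $w_0$ such that the fibre $\Sigma^{w_0}\subset Y$ has dimension at most $a$, and let $E$ be a simple object over $w_0$. Its stabilizer in $A\times\hat A$ is closed, being the set where $\mathrm{Hom}(E,gE)\ne0$. The closed set
$$\{(g,y)\in(A\times\hat A)\times Y:\ y\in|gE|\}$$
maps onto $A\times\hat A$, so its dimension is at least $2a$. By Proposition 2.3 iii), its projection to $Y$ lands in $\Sigma^{w_0}$, and the fibres of this projection are finite unions of cosets of the stabilizer.

So the identity component $L$ of the stabilizer has dimension at least $a$. It fixes the direct image of $E$ on $A$, which is nonzero. By Propositions A.1 and A.2, $L$ is Lagrangian and $E$ is a shift of some $Q_{b,w_0}$. We shift $\Phi$ so that $E=Q_{b,w_0}$.

Step 3. The set $W^\circ$ of those $w$ with $Q_{b,w}\in\mathcal D_0$ does not depend on $b$. It is open and contains $w_0$. Let $E'$ be a simple object over $w\in W^\circ$. There is a $b$ with $\mathrm{Hom}^*(Q_{b,w},E')\ne0$. Indeed, first translate so that the supports meet. Then use the fact that a nonzero complex on $A$ has nonzero cohomology after a twist by some point of $\hat A$.

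Since $L$ fixes $Q_{b,w}$, we get $\mathrm{Hom}^*(Q_{b,w},gE')\neq0$ for all $g\in L$. So $|gE'|$ meets the finite set $|Q_{b,w}|$, and $L$ fixes $E'$ by Proposition 2.3 iv).

Step 4. The sheaves $F(gP_y)=T_g(\mathcal O_y)$ form a flat family over $L\times Y$ [Hu, 3.31], of some length $d$. Their cycles define a morphism
$$L\times Y\to\mathrm{Sym}^dY.$$
By Step 1 there is a point $y_1$ with $\Sigma_{y_1}\subset W^\circ$. By Step 3, $L$ fixes all composition factors of $P_{y_1}$, so the morphism contracts $L\times\{y_1\}$. By the rigidity lemma it contracts every $L\times\{y\}$.

Any simple object $E'$ is a quotient of some $P_y$, and then $|gE'|\subset|gP_y|=|P_y|$ for $g\in L$. Thus $L$ fixes every simple object.

Step 5. By Proposition A.2, every simple object is a shift of some $Q_{b,w}$. There is a simple object over each $w$, and $A\times\hat A$ acts transitively on $B_L$. So for each $w$ there is a unique integer $k(w)$ such that all $Q_{b,w}[k(w)]$ are simple. Membership in $\mathcal H$ is an open condition, so $k(w)=k(w_0)=0$. Finally, $\Gamma$ permutes the simple objects, so it permutes the $Q_b$ and preserves $L$. ∎

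The rule $\gamma_*Q_b\cong Q_{\gamma b}$ defines an action of $\Gamma$ on $B_L$ by affine maps. Its linear part is induced by the action on $A\times\hat A$.

**Theorem 2.6** *Let $X$ be a tame variety with a reduced presentation $X=(A\times W)/\Gamma$. Let $Y$ be any smooth projective variety and $\Psi:D(Y)\to D(X)$ an equivalence. Then there are*

*a) an abelian variety $B$ with an action of $\Gamma$ such that the diagonal action on $B\times W$ is free,*

*b) an equivalence $D(B)\to D(A)$ with kernel $\mathcal Q$,*

*c) a line bundle $N$ on $B\times W$ and a $\Gamma$-linearization of $(\mathcal Q\boxtimes\mathcal O_{\Delta_W})\otimes N$,*

*such that $Y\cong(B\times W)/\Gamma$ and $\Psi$ is induced by this linearized kernel. Conversely, any data a), b), c) induce an equivalence between $(B\times W)/\Gamma$ and $X$.*

**Proof.** The converse was recalled in chapter 1. For the direct statement, apply Proposition 2.5 to $\Phi=\Psi^{-1}$ and put $B=B_L$. The shift can be absorbed into $\mathcal Q$.

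Step 1. The action of $\Gamma$ on $B\times W$ is faithful. Indeed, put $V=H_1(A\times\hat A,\mathbf Q)$ and $\Lambda=H_1(L,\mathbf Q)$. An element $\gamma$ acting trivially on $B$ acts trivially on $V/\Lambda$. It then acts trivially on $\Lambda$, which is dual to $V/\Lambda$ under $q$. Having finite order, it acts trivially on $V$, so it is a translation of $A$. If it also acts trivially on $W$, then $\gamma=1$, since the presentation is reduced.

Step 2. By (1), the dimension of $\mathrm{End}\,F(Q_{b,w})$ is the order of the stabilizer of $(b,w)$ in $\Gamma$. At a general point this order is one. A sheaf of finite length with only scalar endomorphisms is a skyscraper sheaf. The sheaves $F(gQ_b\boxtimes\mathcal O_w)$ form a flat family over $(A\times\hat A)\times W$, so they all have length one. Consequently all stabilizers are trivial.

This family defines a morphism to $Y$, which descends to a morphism
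$$\rho:B\times W\to Y,\qquad F(Q_{b,w})\cong\mathcal O_{\rho(b,w)}.$$
It is surjective, because every $P_y$ has a simple quotient. By (1), its fibres are the $\Gamma$-orbits. So $(B\times W)/\Gamma\to Y$ is a bijective morphism of smooth complex varieties, hence an isomorphism.

Step 3. Let $K'$ be the pull-back of the kernel of $\Psi$ to $(B\times W)\times X'$. Its derived fibre over $(b,w)$ is
$$PF(Q_{b,w})=\bigoplus_\gamma Q_{\gamma b,\gamma w}.$$
So $K'$ is a sheaf, flat over $B\times W$.

The summands $Q_{b,w}$ fit into a subsheaf $K\subset K'$ with flat quotient. To see this, pull back to $(A\times\hat A)\times W$, where the sheaves $Q_{b,w}$ form a family. The one-dimensional spaces of homomorphisms from this family to $K'$ form a line bundle, and evaluation is injective on every fibre. This gives a morphism from $(A\times\hat A)\times W$ to the relative Quot scheme of $K'$. It is constant on the fibres of the projection to $B\times W$, so it descends.

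Over a reduced base, a subsheaf with flat quotient is determined by its fibres. Hence $K$ is invariant under the diagonal action of $\Gamma$, and it inherits a linearization from $K'$. The map $\bigoplus_\gamma(1\times\gamma)_*K\to K'$ is an isomorphism on every fibre, so it is an isomorphism.

Step 4. Restrict $K$ to $B\times\{w_0\}\times X'$ and push it forward to $B\times A$. We get a sheaf $\mathcal Q$, flat over $B$, with fibres $Q_b$. By Proposition A.1 and the Bondal–Orlov criterion it is the kernel of an equivalence [Hu, 7.1, 7.8]. The flat families $K$ and $\mathcal Q\boxtimes\mathcal O_{\Delta_W}$ have isomorphic fibres with only scalar endomorphisms. So they differ by a line bundle $N$ on $B\times W$. By Step 3, $\Psi$ is induced by $K$. ∎

**Corollary 2.7** *A tame variety has finitely many Fourier–Mukai partners.*

**Proof.** The partner $(B_L\times W)/\Gamma$ depends only on $L$. Let $\Theta$ be an autoequivalence of $D(A)$ commuting with $\Gamma$, and put $u=\Theta_*$. By Proposition A.2, the objects $\Theta(Q_b)$ are shifts of the sheaves attached to $uL$. Thus $u$ gives a $\Gamma$-equivariant isomorphism $B_L\cong B_{uL}$. By Proposition A.3, such $u$ have finitely many orbits on the set of invariant Lagrangians. ∎

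**Corollary 2.8** *If $X$ is tame and $D(Y)\cong D(X)$, then $X$ and $Y$ have isomorphic rational Chow motives. In particular, they have the same Hodge numbers.*

**Proof.** The category of abelian varieties with a linear $\Gamma$-action, up to isogeny, is semisimple. An invariant polarization identifies each object with its dual. Since $L$ is Lagrangian, it is isogenous to $\hat B$. Therefore
$$A\times A\sim A\times\hat A\sim L\times B\sim B\times B,$$
and $A\sim B$ for the linear parts of the actions.

Write $\gamma_0$ for the linear part of $\gamma$. The map $x\mapsto\sum_\gamma\gamma_0(\gamma^{-1}x)$ is a translate of multiplication by $|\Gamma|$, and it intertwines the affine action with the linear one. Isogenies induce isomorphisms of rational Chow motives [DM]. Hence $\mathfrak h(A)\cong\mathfrak h(B)$ equivariantly. Now tensor with $\mathfrak h(W)$ and take invariants. ∎

Combining the theorem with Proposition 1.6 iii) gives the following.

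**Corollary 2.9** *Let $X=A/\Gamma$, where $\Gamma$ acts freely and contains no nontrivial translation, and suppose that $\pi_1(X)$ is locally indicable. Then every partner of $X$ is a free quotient $B/\Gamma$ of an abelian variety, and every equivalence lifts to an equivalence $D(B)\to D(A)$.*

## 3 The group of autoequivalences.

In this chapter $\pi:A\times W\to X$ is a tower presentation with group $\Gamma$. Let $U^\Gamma$ be the group of automorphisms of $A\times\hat A$ that preserve $q$ and commute with $\Gamma$. It is an arithmetic subgroup of a reductive group over $\mathbf Q$, described in the proof of Proposition A.3.

An autoequivalence of $D(A)$ with a $\Gamma$-linearized kernel $\mathcal Q$ induces an autoequivalence of $D(X)$ by means of $\mathcal Q\boxtimes\mathcal O_{\Delta_W}$. We say that the latter *comes from $A$*.

**Theorem 3.1** *Let $X$ be a tame variety.*

*i) The standard autoequivalences and those coming from $A$ generate a subgroup of finite index in $\mathrm{Aut}\,D(X)$.*

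*ii) There are a subgroup $\mathcal G\subset\mathrm{Aut}\,D(X)$ of finite index and a homomorphism*
$$\mathcal G\to U^\Gamma/Z,$$
*where $Z$ is the image of the centre of $\Gamma$. Its image has finite index, and its kernel consists of standard autoequivalences.*

*iii) If $A=0$, then every equivalence $D(Y)\to D(X)$ is standard.*

**Proof.** Consider the group of pairs $(\Theta,\Theta')$ from Proposition 1.4. Suppose that $\Theta=\mathrm{id}$. Then $\pi_*\Theta'(\mathcal O_x)\cong\mathcal O_{\pi(x)}$ for all $x$. So $\Theta'=\gamma_*(M\otimes-)$ for some $\gamma\in\Gamma$ and some line bundle $M$. Applying $\pi_*\Theta'\cong\pi_*$ to $\mathcal O$ and to $M^{-1}$ shows that $M$ and $M^{-1}$ both have sections. Hence $M$ is trivial.

Thus the kernel of $(\Theta,\Theta')\mapsto\Theta$ is the finite normal subgroup $\Gamma$. Its centralizer $\mathcal G'$ has finite index. The image $\mathcal G$ of $\mathcal G'$ has finite index in $\mathrm{Aut}\,D(X)$, and it is the quotient of $\mathcal G'$ by the centre of $\Gamma$.

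The action of $\Theta'$ on $G_{A\times W}/R$ defines a homomorphism $u:\mathcal G'\to U^\Gamma$. By Proposition A.3, the pairs coming from $A$ already map onto a subgroup of finite index.

Let $(\Theta,\Theta')$ lie in the kernel of $u$. Then $\Theta'_*$ preserves $\hat A\times R=\mathrm{Pic}^0(A\times W)$. So each $\Theta'(\mathcal O_x)$ is invariant under $\mathrm{Pic}^0(A\times W)$, and it is also invariant under the canonical sheaf. By Lemma 1.2, every curve in its support is a null curve. There are none, so the support is finite. Then $\Theta(\mathcal O_{\pi(x)})=\pi_*\Theta'(\mathcal O_x)$ has finite support for all $x$, and $\Theta$ is standard. This proves ii).

It also shows that every element of a subgroup of finite index in $\mathcal G$ is the product of a standard autoequivalence and one coming from $A$. This proves i). Part iii) is the case $B=0$ of Theorem 2.6. ∎

For example, let $E$ be an elliptic curve without complex multiplication, and let $E_\zeta$ be the elliptic curve with an automorphism $\zeta$ of order three. Let $\mathbf Z/3$ act on $E\times E_\zeta^m$ by a translation on $E$ and by $\zeta$ on the other factors. The quotient is tame, and $U^\Gamma$ is an arithmetic lattice in $SL_2(\mathbf R)\times U(m,m)$.

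**Remark.** Neither part of Definition 1.3 can be dropped. A $(-2)$-curve on a minimal surface of general type is a null curve, and it gives a spherical twist that is not standard [ST].

Nor can Picard towers be replaced by arbitrary étale covers. There are free quotients $X=A/\Gamma$ of abelian threefolds with trivial canonical sheaf and $H^1(\mathcal O_X)=0$ [OS]. The spherical twist by $\mathcal O_X$ takes $\mathcal O_x$ to a shift of the ideal sheaf of $x$. The pull-back of this ideal sheaf to $A$ is not a sum of semihomogeneous sheaves, so the conclusion of Theorem 2.6 fails.

## Appendix.

Here we prove the facts on abelian varieties used above. The first two propositions rest on Mukai's theory of semihomogeneous bundles. Their formulation in terms of Lagrangians follows Polishchuk [Po3].

A vector bundle $H$ on an abelian variety $C$ is *semihomogeneous* if each of its translates is a twist of $H$ by a line bundle. Its *slope* is $[\det H]/\mathrm{rk}\,H\in NS(C)_{\mathbf Q}$. We use the following results of [Mu, §6]. A semihomogeneous bundle has a filtration whose quotients are semihomogeneous of the same slope and have only scalar endomorphisms. Any two bundles with these properties differ by a point of $\mathrm{Pic}^0C$, and $\mathrm{Hom}^*$ between them vanishes unless they are isomorphic.

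**Proposition A.1** *Let $L\subset A\times\hat A$ be an abelian subvariety of dimension at least $a=\dim A$ that fixes a nonzero object of $D(A)$. Then $L$ is Lagrangian. Moreover, there is a sheaf $Q$ whose stabilizer has identity component $L$, with the following properties. Put $B_L=(A\times\hat A)/\mathrm{Stab}\,Q$, and write $Q_b$, $b\in B_L$, for the sheaves $gQ$.*

*i) $\mathrm{End}\,Q_b=\mathbf C$, and $\mathrm{Hom}^*(Q_b,Q_{b'})=0$ for $b\neq b'$.*

*ii) Every $L$-invariant sheaf has a finite filtration with quotients among the $Q_b$.*

**Proof.** Let $H$ be a nonzero $L$-invariant sheaf, for instance a cohomology sheaf of the given object. Let $C$ be the image of $L$ in $A$, and put $c=\dim C$. The identity component $L_0$ of $L\cap\hat A$ has dimension at least $a-c$.

By Lemma 1.2, the support of $H$ has finite image under the dual surjection $A\to\hat L_0$. The support is also $C$-invariant. So $C$ lies in the kernel of this surjection, which is connected and has dimension at most $c$. It follows that $L_0=\mathrm{Pic}^0(A/C)$, that $\dim L=a$, and that the support is a finite union of cosets of $C$.

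The filtration by powers of the ideal of these cosets is $L$-invariant. After passing to its quotients and translating, we may assume that $H$ is a sheaf on $C$. It is invariant under the image $\bar L\subset C\times\hat C$ of $L$, which has dimension $c$ and maps onto $C$. So $H$ is a semihomogeneous vector bundle on $C$, of some rank $r$.

Taking determinants shows that $\bar L$ is the identity component of
$$\{(x,M):\ M^r=\varphi_{\det H}(x)\},$$
where $\varphi_{\det H}:C\to\hat C$ is the homomorphism attached to $\det H$. Thus $\bar L$ and the slope of $H$ determine each other. Since $c_1(\det H)$ is an alternating form on $H_1(C)$, the form $q$ vanishes on $H_1(\bar L)$, and hence on $H_1(L)$.

Take for $Q$ a semihomogeneous bundle on $C$ of this slope with only scalar endomorphisms. The same computation shows that its stabilizer has identity component $L$. Mukai's results now give i) and ii). Orthogonality passes from $C$ to $A$ because the normal bundle of $C$ is trivial. ∎

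**Proposition A.2** *Let $E\in D(A\times W)$ be $L$-invariant and supported on $A\times\{w\}$. If $\mathrm{End}\,E=\mathbf C$ and $\mathrm{Hom}^{<0}(E,E)=0$, then $E$ is a shift of some $Q_b\boxtimes\mathcal O_w$. In particular, the $Q_b$ are exactly the $L$-invariant sheaves on $A$ with only scalar endomorphisms.*

**Proof.** Filter the cohomology sheaves of $E$ by powers of the maximal ideal of $w$, and apply Proposition A.1 ii). This shows that they have filtrations with quotients $Q_b\boxtimes\mathcal O_w$.

These sheaves are mutually orthogonal. So the triangulated category they generate is a direct sum indexed by $b$. The projections to the summands take sheaves to sheaves, hence commute with taking cohomology. Since $E$ is indecomposable, only one sheaf $Q'=Q_b\boxtimes\mathcal O_w$ occurs.

We finish as in the description of point objects in [BO]. Let $i\le j$ be the extreme degrees in which $E$ has cohomology. There are a surjection $H^j(E)\to Q'$ and an injection $Q'\to H^i(E)$. They give a morphism $E\to E[i-j]$ that is nonzero on cohomology. Hence $i=j$, this morphism is invertible, and $E\cong Q'[-i]$. ∎

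**Proposition A.3** *Let a finite group $\Gamma$ act on the variety $A$. The autoequivalences of $D(A)$ with $\Gamma$-linearized kernel map onto a subgroup of finite index in $U^\Gamma$. This subgroup has finitely many orbits on the set of $\Gamma$-invariant Lagrangians.*

**Proof.** By [Or2], with the description of $U$ in [GLO], the map $\Theta\mapsto\Theta_*$ gives an exact sequence
$$0\to\mathbf Z\times A\times\hat A\to\mathrm{Aut}\,D(A)\to U\to1.$$
Consider the lifts of the homomorphism $\Gamma\to U$ to $\mathrm{Aut}\,D(A)$, up to conjugation by the kernel. They are classified by
$$H^1(\Gamma,\mathbf Z\times A\times\hat A)=H^2\big(\Gamma,H_1(A\times\hat A,\mathbf Z)\big),$$
which is finite. The group $U^\Gamma$ acts on this set by conjugation. Each element of the stabilizer of the given lift comes from an autoequivalence commuting with $\Gamma$. On the group of such autoequivalences, the obstruction to linearizing the kernel is a homomorphism to the finite group $H^2(\Gamma,\mathbf C^*)$ [Pl, Theorem 6]. This proves the first assertion.

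Put $V=H_1(A\times\hat A,\mathbf Q)$. The algebra $\mathrm{End}_\Gamma(A\times\hat A)\otimes\mathbf Q$ is semisimple and stable under taking adjoints for $q$. So is its commutant $\mathcal E\subset\mathrm{End}\,V$. The $\mathcal E$-submodules of $V$ correspond to the $\Gamma$-invariant abelian subvarieties. Let $\mathbf U$ be the centralizer of $\mathcal E$ in the orthogonal group of $q$. Then $U^\Gamma$ is an arithmetic subgroup of $\mathbf U$. The invariant Lagrangians are the rational points of the projective variety $\mathbf L$ of Lagrangian $\mathcal E$-submodules of $V$.

Decompose $V_{\mathbf C}$ into isotypic components. Then $\mathbf U_{\mathbf C}$ becomes a product of general linear, orthogonal and symplectic groups of the multiplicity spaces. Each connected component of $\mathbf L_{\mathbf C}$ is a product of ordinary Grassmannians and of components of maximal isotropic Grassmannians of these spaces. So it is homogeneous under the connected reductive group $\mathbf U^0$.

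A component with a rational point is therefore $\mathbf U^0/\mathbf P$ for a rational parabolic subgroup $\mathbf P$. Its set of rational points is $\mathbf U^0(\mathbf Q)/\mathbf P(\mathbf Q)$ [BT, 4.13]. An arithmetic subgroup has finitely many orbits on this set [Bo, 15.6]. ∎
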